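\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{A}{Gonchar's Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[An inverse theorem for diagonal sequences]
{An inverse theorem for diagonal sequences of Hermite-Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hermite-Pad\'e approximation, diagonal sequences, incomplete
Pad\'e approximants, inverse results, higher order recurrences}

\subjclass[2020]{Primary 41A21, 41A28; Secondary 41A27, 30D45, 47B36}

\begin{abstract}
Gonchar proved that diagonal Pad\'e approximants converge in any disk about
the point of interpolation that is free of their poles. We obtain the
counterpart for type II Hermite-Pad\'e approximants with normal indices. If
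the diagonal approximants of $d$ formal series at infinity have their poles in
$|z|\le R$, then in $|z|\ge(1+e^2)R$ the series converge and the approximants
tend to them with geometric rate. The factor does not depend on $d$, and it
cannot be replaced by a number less than $3$. We also show that the poles are
bounded if and only if the recurrence coefficients of the denominators are.
\end{abstract}
\maketitle

\section{Introduction}

Consider a vector $\mathbf f=(f_1,\dots,f_d)$ of formal expansions at infinity,
\begin{equation}\label{system}
f_k(z)=\sum_{\nu=0}^\infty\frac{\phi_{\nu,k}}{z^{\nu+1}},\qquad
\phi_{\nu,k}\in\mathbb C,
\end{equation}
none of which is assumed to converge. For $r>0$ we write
$\overline D_r=\{z:|z|\le r\}$ and $\Gamma_r=\{z:|z|=r\}$, and $\|\cdot\|_r$
is the sup norm on $\Gamma_r$. Symbols $O(z^{x})$ refer to expansions at
infinity.

\begin{defi}\label{defHP}
Given $\mathbf m=(m_1,\dots,m_d)\in\mathbb Z_+^d$, with
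$|\mathbf m|=m_1+\dots+m_d$, take polynomials $Q,P_1,\dots,P_d$ such that
\begin{itemize}
\item[a.1)] $\deg Q\le|\mathbf m|$, $Q\not\equiv0$,
\item[a.2)] $Qf_k-P_k=O(z^{-m_k-1})$, $k=1,\dots,d$.
\end{itemize}
Then $(P_1/Q,\dots,P_d/Q)$ is a (type II) Hermite-Pad\'e approximant of
$\mathbf f$ of index $\mathbf m$. The index is normal if every such $Q$ has
degree $|\mathbf m|$.
\end{defi}

Solutions always exist. For a normal index there is exactly one with $Q$
monic. Inequalities between multi-indices are understood componentwise.

\begin{defi}\label{defdiag}
A sequence $\mathbf m_n=(m_{n,1},\dots,m_{n,d})\in\mathbb Z_+^d$, $n\ge0$, is
diagonal of width $p\in\mathbb N$ if, for all $n$,
\[
|\mathbf m_n|=n,\qquad \mathbf m_n\le\mathbf m_{n+1},\qquad
\mathbf m_n+(1,\dots,1)\le\mathbf m_{n+p}.
\]
It is normal for $\mathbf f$ if $\mathbf m_n$ is normal for all $n$ from some
$n_0$ on.
\end{defi}

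The basic example is the step-line, where the components are increased in
cyclic order and $p=d$. Any ray with positive components can also be followed,
within a bounded distance, by a diagonal sequence. For a normal sequence and
$n\ge n_0$, let $Q_n$ be the monic denominator of index $\mathbf m_n$ and put
\[
\mathbf R_n=(R_{n,1},\dots,R_{n,d})=(P_{n,1},\dots,P_{n,d})/Q_n .
\]
The poles of $\mathbf R_n$ are the zeros of $Q_n$, and there are constants
$a_{n,j}$ such that
\begin{equation}\label{rec}
zQ_n=Q_{n+1}+\sum_{j=0}^p a_{n,j}Q_{n-j},\qquad n\ge n_0+p.
\end{equation}
Both facts are standard, and we recall their proofs in Lemma \ref{basic}.

An inverse theorem starts from the behavior of the poles of the approximants
and draws conclusions about the series. For $d=1$ the subject goes back to
A.A. Gonchar, who treated rows in \cite{Gon81} and the diagonal in
\cite{Gon82}; see also \cite{GL}. The main result for the diagonal, in the case
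of a disk, reads as follows.

\begin{A}
Let $d=1$. Suppose that for all large $n$ the poles of the $n$-th diagonal
Pad\'e approximant of $f$ lie in $\overline D_R$. Then the series $f$ converges
for $|z|>R$, and the approximants tend to its sum uniformly on $|z|\ge r$ for
every $r>R$.
\end{A}

For $d\ge2$ the inverse theory of row sequences, in which the number of poles
is fixed, was started by Cacoq, de la Calle Ysern and L\'opez Lagomasino
\cite{CCL2}. It was continued in \cite{LZ1,LZ2} and carried over to other
interpolation schemes in \cite{BL,BLZ}. The convergence theorems for diagonal
sequences are of direct type. They assume a special structure of $\mathbf f$,
as for Angelesco and Nikishin systems \cite{GR,NS}, or they assume that the
coefficients in \eqref{rec} are bounded \cite{Kal}. Aptekarev, Kalyagin,
L\'opez Lagomasino and Rocha \cite{AKLR} deduced the boundedness of the
coefficients from that of the zeros when the zeros are real and interlace. For
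complex zeros, such questions have been studied for three-term recurrences
\cite{Gon82,Beck}. We know of no result for $d\ge2$ that derives convergence of
a diagonal sequence from the location of its poles alone. The aim of this paper
is to provide one.

Gonchar's Theorem cannot be extended literally, for two reasons. First, Gonchar
and Rakhmanov \cite{GR} found that the approximants of an Angelesco system may
diverge on open sets free of poles. We shall see that a pole of $f_1$ may even
remain outside a disk that contains the zeros of all the $Q_n$. Second,
normality, which is superfluous when $d=1$, now matters. Take $d=2$ and the
step-line, and let $\phi_{\nu,k}=0$ unless $\nu$ is a power of $10$. For
$10^j<n\le10^{j+1}$ the polynomial $z^{10^j+1}$ satisfies a.1) and a.2). All
the poles of these approximants are at the origin, although the series may
diverge everywhere.

Once these two points are allowed for, the theorem survives. Throughout the
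paper,
\[
\kappa=1+e^2=8.389\ldots
\]

\begin{thm}\label{main}
Let $\mathbf f$ be as in \eqref{system} and let $\{\mathbf m_n\}$ be a diagonal
sequence of width $p$ which is normal for $\mathbf f$. The following statements
are equivalent.
\begin{itemize}
\item[a)] The zeros of the polynomials $Q_n$, $n\ge n_0$, form a bounded set.
\item[b)] The coefficients $a_{n,j}$ in \eqref{rec} are bounded.
\item[c)] In some neighborhood of infinity the series \eqref{system} converge
and $\mathbf R_n$ tends to $\mathbf f$ uniformly.
\end{itemize}
Moreover, if $R>0$ and the zeros of $Q_n$ lie in $\overline D_R$ for all large
$n$, then the series \eqref{system} converge for $|z|\ge\kappa R$ and, for
$r\ge\kappa R$ and $k=1,\dots,d$,
\begin{equation}\label{rate}
\limsup_{n\to\infty}\|f_k-R_{n,k}\|_r^{1/n}\le
\theta(r):=\frac{e^2R}{r-R}\Big(\frac Rr\Big)^{1/p}<1 .
\end{equation}
\end{thm}

The new assertions are that a) implies b) and c), and the last statement. The
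factor $\kappa$ depends neither on the number of functions nor on the sequence
of indices. This is peculiar to diagonal sequences, since for rows the
corresponding factor is at least $d$ (Section \ref{constant}). For no $d\ge2$
can $\kappa$ be replaced by $1$, and no number less than $3$ serves for all
$d$. We do not determine the best constant. Theorem \ref{mero} below extends
the last statement to the case in which a bounded number of zeros lie outside
$\overline D_R$.

Our starting point is the method of \cite{CCL2}, which has two ingredients.
Each component of $\mathbf R_n$ is regarded as an incomplete Pad\'e approximant
\cite{CCL1}, that is, one that satisfies only part of the usual interpolation
conditions. Then the argument is applied to polynomial combinations of the
$f_k$ as well, because they have incomplete approximants with the same
denominators. In our setting only a fraction $1/p$ of the conditions is
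available, and the gain that they produce fades as $p$ grows. The dependence on
$p$ disappears when we work with all the solutions of \eqref{rec}, started at
all indices, at the same time. On the step-line these solutions are the
numerators that correspond to combinations $p_0+p_1f_1+\dots+p_df_d$ with
polynomial coefficients, by Mahler's determinant identity \cite{Mah}, although
we do not need this fact. To begin the argument we require a bound for
$Q_{n+1}/Q_n$. It comes from the Wronskian method that Bloch and Cartan used
for linear relations between zero-free functions; see \cite{Car} and
\cite[Chapter VIII]{Lang}.

Section \ref{incomplete} deals with an arbitrary recurrence \eqref{rec} and the
incomplete approximants that it generates. In Section \ref{simultaneous} we
prove Theorem \ref{main}, extend it to meromorphic continuation, and give the
examples.

\section{Recurrences and incomplete Pad\'e approximants}\label{incomplete}

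In this section no series is given in advance. Let $\{Q_n\}_{n\ge n_0}$ be any
sequence of monic polynomials, $\deg Q_n=n$, which satisfies \eqref{rec} with
complex coefficients. Any of the coefficients may vanish. Put $n_1=n_0+p$. We
fix an integer $\ell\ge0$ and a factorization into monic polynomials
\begin{equation}\label{factor}
Q_n=q_nS_n,\qquad \deg q_n=\ell,
\end{equation}
such that the zeros of all the $q_n$ form a bounded set. For Theorem \ref{main}
only the case $\ell=0$, $q_n\equiv1$, is needed.

\begin{thm}\label{ratios}
Let $\Omega$ be a domain of the extended plane such that $\infty\in\Omega$,
$0\notin\Omega$, and no $S_n$ has a zero in $\Omega$. Then the functions
$S_{n+1}/(zS_n)$ and their reciprocals are uniformly bounded on each compact
subset of $\Omega$, and the coefficients $a_{n,j}$ are bounded.
\end{thm}

\begin{proof}
Let $\varphi$ be a conformal map of the unit disk onto a subdomain of $\Omega$,
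with $\varphi(0)=\infty$. The images of such maps cover $\Omega$, as one sees
by taking thin neighborhoods of simple arcs. It is therefore enough to work
with one of them. Put $z=\varphi(w)$ and write
\[
\frac1z=c\,w\,e^{h(w)},\qquad \frac{S_{n+1}(z)}{zS_n(z)}=e^{h_n(w)},\qquad
\frac{q_n(z)}{z^\ell}=u_n(w).
\]
Here $c\ne0$, the functions $h,h_n,u_n$ are holomorphic for $|w|<1$,
$h(0)=h_n(0)=0$, and $u_n(0)=1$. The $u_n$ are uniformly bounded on compact
sets. We have to prove the same for the $h_n$.

Fix $n\ge n_1$. Dividing \eqref{rec} by $zQ_n$ we get
\begin{equation}\label{unit}
\sum_{i=0}^{p+1}c_iG_i=1,\qquad G_i=w^ie^{\psi_i}\,\frac{u_{n+1-i}}{u_n},
\end{equation}
where $c_0=1$, $\psi_0=h_n$ and, for $i\ge1$,
\[
c_i=c^i\,a_{n,i-1},\qquad \psi_i=i\,h-\sum_{j=1}^{i-1}h_{n-j}.
\]
Let $\partial=w\,d/dw$ and $\omega=u_{n+1}u_n\cdots u_{n-p}$. Define
\[
E_{j,i}=\omega^j\,\frac{\partial^jG_i}{G_i},\qquad 0\le i,j\le p+1 .
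\]
We have
\[
\frac{\partial G_i}{G_i}=i+\partial\psi_i+
\frac{\partial u_{n+1-i}}{u_{n+1-i}}-\frac{\partial u_n}{u_n}.
\]
By induction on $j$, it follows that $E_{j,i}$ is a polynomial, with
coefficients independent of $n$, in $\partial\psi_i,\dots,\partial^j\psi_i$ and
in the functions $\partial^\nu u_{n+1},\dots,\partial^\nu u_{n-p}$,
$0\le\nu\le j$. It also follows that $E_{j,i}(0)=i^j$. Hence
$\Delta=\det(E_{j,i})$ is holomorphic in the unit disk and $\Delta(0)$ is a
Vandermonde determinant, so that $|\Delta(0)|\ge1$.

Applying $\omega^j\partial^j$ to \eqref{unit} gives
\[
\sum_{i=0}^{p+1}E_{j,i}\,c_iG_i=\delta_{j,0},\qquad j=0,\dots,p+1.
\]
By Cramer's rule $\Delta G_0=\Delta_0$, where $\Delta_0$ is the minor obtained
by deleting the row $j=0$ and the column $i=0$. Thus
\[
e^{h_n}=A/B,\qquad A=u_n\Delta_0,\quad B=u_{n+1}\Delta,\quad |B(0)|\ge1 .
\]
Denote by $M_r$ the mean value over $|w|=r$. We have
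$M_r[\operatorname{Re}h_n]=0$. Also $M_r[\log|B|]\ge0$, which means that
$M_r[\log^+|1/B|]\le M_r[\log^+|B|]$. Consequently,
\begin{equation}\label{prox}
M_r[\,|\operatorname{Re}h_n|\,]=2M_r[\log^+|e^{h_n}|]\le
2M_r[\log^+|A|]+2M_r[\log^+|B|].
\end{equation}

Now fix $\rho_1\in(0,1)$ and $N\ge n_1$, and set
\[
T(r)=3+\max_{n_0\le n\le N}M_r[\,|\operatorname{Re}h_n|\,],\qquad
0<r\le\rho_1 .
\]
In the rest of the proof $C$ stands for constants that do not depend on
$n,N,r,\rho$. For $|w|\le r<\rho\le\rho_1$ and $n\le N$, the Schwarz formula
yields
\begin{equation}\label{schwarz}
|h_n^{(j)}(w)|\le\frac{2\,j!\,T(\rho)}{(\rho-r)^{j+1}},\qquad j\ge0 .
\end{equation}
For $n_1\le n\le N$, the functions $A$ and $B$ involve only derivatives of
$h,h_{n-p},\dots,h_n$ and of $u_{n-p},\dots,u_{n+1}$. Therefore $\log^+|A|$ and
$\log^+|B|$ do not exceed $C\log(T(\rho)/(\rho-r))$ on $|w|=r$. The $p$
functions $h_n$ with $n<n_1$ contribute a constant to $T$. From \eqref{prox} we
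conclude that
\begin{equation}\label{self}
T(r)\le C\log\frac{T(\rho)}{\rho-r},\qquad 0<r<\rho\le\rho_1 .
\end{equation}
The number $X=\sup_{0<r<\rho_1}(\rho_1-r)T(r)$ is finite. Put $x=\rho_1-r$ and
$\rho=r+x/2$ in \eqref{self}. Since $T(\rho)\le2X/x$ and $x<1$,
\[
x\,T(r)\le Cx\log\frac{4X}{x^2}\le C\big(1+\log^+4X\big).
\]
So $X\le C(1+\log^+4X)$, and $X$ has a bound which is independent of $N$. As
$\rho_1$ is arbitrary, \eqref{schwarz} with $j=0$ shows that the $h_n$ are
uniformly bounded on compact subsets of the unit disk.

It follows that each Taylor coefficient of $w^{-i}G_i$ at the origin is bounded
uniformly in $n$. The constant term is $1$. Comparing the coefficients of
$w,w^2,\dots,w^{p+1}$ in \eqref{unit}, we find in turn that
$c_1,\dots,c_{p+1}$ are bounded uniformly in $n$.
\end{proof}

The characteristic polynomials of the finite sections of a banded Hessenberg
matrix with unit superdiagonal satisfy \eqref{rec}. Theorem \ref{ratios} thus
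says, in particular, that such a matrix defines a bounded operator on $\ell^2$
whenever the eigenvalues of its sections are bounded. It also gives ratio
asymptotics in the whole zero-free domain, with no assumption on the moduli of
the characteristic roots.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{ratios}, with $\ell=0$. The limits
$\lim_na_{n,j}$, $j=0,\dots,p$, exist if and only if $Q_{n+1}/(zQ_n)$ converges
uniformly on compact subsets of $\Omega$.
\end{cor}

\begin{proof}
With $\chi_n=Q_{n+1}/(zQ_n)=1+O(z^{-1})$, relation \eqref{rec} becomes
\[
\chi_n=1-\sum_{j=0}^p\frac{a_{n,j}}{z^{j+1}\chi_{n-1}\cdots\chi_{n-j}} .
\]
Comparing successive powers of $1/z$, we see that the $a_{n,j}$ have limits if
and only if every coefficient of the expansion of $\chi_n$ has a limit. By
Theorem \ref{ratios} and Vitali's theorem, the latter is equivalent to locally
uniform convergence in $\Omega$.
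\end{proof}

For the rest of the section we assume that the zeros of all the $S_n$ lie in
$\overline D_1$. Theorem \ref{ratios} then applies with $\Omega=\{|z|>1\}$. We
use the maximum principle in two opposite directions. If $1<s\le r$, then
$\|y\|_s\le\|y\|_r$ for every polynomial $y$. If $F$ is holomorphic in
$1<|z|<\infty$ and $F=O(z^{-x})$ with $x$ real, then
\begin{equation}\label{max}
\|F\|_r\le(s/r)^x\,\|F\|_s .
\end{equation}

\begin{defi}
Let $k\ge n_1$. A solution issued from $k$ is a sequence of polynomials
$\{y_n\}_{n\ge k-p}$ such that
\begin{itemize}
\item[b.1)] $y_{k-p},\dots,y_k$ are constants of modulus at most $1$,
\item[b.2)] $zy_n=y_{n+1}+\sum_{j=0}^pa_{n,j}y_{n-j}$ for $n\ge k$.
\end{itemize}
\end{defi}

For $i=0,\dots,p$, let $y^{(i)}$ be the solution issued from $k$ with
$y^{(i)}_{k-j}=\delta_{i,j}$, $0\le j\le p$. Any sequence of polynomials
$\{P_n\}$ which satisfies b.2) is given by
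\begin{equation}\label{span}
P_n=\sum_{i=0}^pP_{k-i}\,y_n^{(i)},\qquad n\ge k .
\end{equation}

\begin{lem}\label{order}
Let $\{y_n\}$ be a solution issued from $k$. Then
\[
v_n:=Q_n\Big(\frac{y_{n+1}}{Q_{n+1}}-\frac{y_n}{Q_n}\Big)
=O\big(z^{-(n-k+1)/p}\big),\qquad n\ge k-p .
\]
\end{lem}

\begin{proof}
For $k-p\le n<k$ we have $v_n=O(1)$, which is enough. Let $n\ge k$ and put
$x_j=y_j/Q_j$. Subtracting $x_n$ times \eqref{rec} from b.2), we obtain
\[
Q_{n+1}(x_{n+1}-x_n)=\sum_{j=1}^pa_{n,j}Q_{n-j}(x_n-x_{n-j}).
\]
Since $x_{j+1}-x_j=v_j/Q_j$, this says that
\[
v_n=\sum_{j=1}^p\sum_{i=1}^ja_{n,j}\,
\frac{Q_nQ_{n-j}}{Q_{n+1}Q_{n-i}}\,v_{n-i}.
\]
Each fraction is $O(z^{i-j-1})$, hence $O(z^{-1})$. The lemma follows by
induction on $n$.
\end{proof}

In other words, $y_n/Q_n$ converges coefficientwise to a formal series $g$, and
$Q_ng-y_n=O(z^{-(n-k+1)/p})$. So $y_n/Q_n$ is an incomplete Pad\'e approximant
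of $g$. We now show that this forces every solution to grow no faster than the
denominators do, when growth is measured in the sup norm over a circle. For
$r>1$ put
\[
\gamma(r)=\lim_{N\to\infty}\frac1N\log\,\sup_{k\ge n_1}
\Big\|\frac{S_{k+N}}{S_k}\Big\|_r .
\]
The suprema are finite by Theorem \ref{ratios}, and they are submultiplicative
in $N$. They are at least $r^N$, because $S_{k+N}/(z^NS_k)$ equals $1$ at
infinity. Thus the limit exists and $\log r\le\gamma(r)<\infty$.

\begin{lem}\label{growth}
Let $r>1$ and $\mu>e^{\gamma(r)}$. There is a constant $C$ such that, for every
$k\ge n_1$ and every solution issued from $k$,
\[
\|y_n\|_r\le C\mu^{n-k},\qquad n\ge k .
\]
\end{lem}

\begin{proof}
All the constants below are independent of $k$, $n$, $j$ and the solution. Take
$s\in(1,r)$, and $r_1>r$ with $e^{\gamma(r)}r_1/r<\mu$. By the definition of
$\gamma(r)$ and \eqref{max},
\begin{equation}\label{Sbound}
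\|S_n/S_j\|_t\le C\mu^{n-j},\qquad n\ge j\ge n_1,\quad r\le t\le r_1 .
\end{equation}
Given $k$, remove from $[r,r_1]$ the points that are within $\eta(j-k+1)^{-2}$
of the modulus of a zero of $q_j$, for some $j\ge k$. Their measure is at most
$4\ell\eta$. Fix $\eta>0$ with $4\ell\eta<r_1-r$, and take $t$ among the
remaining points. Then
\begin{equation}\label{qbound}
|q_j(z)|\ge\eta^\ell(j-k+1)^{-2\ell},\qquad z\in\Gamma_t,\quad j\ge k .
\end{equation}
Set
\[
Y_n=\max_{k-p\le i\le n}\mu^{k-i}\|y_i\|_t,\qquad n\ge k .
\]

For $j\ge k$ the function
\[
q_{j+1}v_j=q_j\,y_{j+1}\,S_j/S_{j+1}-q_{j+1}y_j
\]
is holomorphic in $1<|z|<\infty$. By Theorem \ref{ratios}, the quotients
$S_j/S_{j+1}$ are uniformly bounded on $\Gamma_s$, and so are the coefficients
in b.2). Since the $y_i$ are polynomials and $\mu>1$,
\[
\|q_{j+1}v_j\|_s\le C\max_{j-p\le i\le j}\|y_i\|_s\le
C\max_{j-p\le i\le j}\|y_i\|_t\le C\mu^{j-k}Y_j .
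\]
We return to $\Gamma_t$ by means of Lemma \ref{order} and \eqref{max}. With
$\lambda=(s/r)^{1/p}<1$,
\begin{equation}\label{gain}
\|q_{j+1}v_j\|_t\le C\lambda^{j-k}\mu^{j-k}Y_j .
\end{equation}

Adding up the differences of $y_j/Q_j$, we have
\[
y_n=\frac{q_nS_n}{q_kS_k}\,y_k+\sum_{j=k}^{n-1}
\frac{q_nS_n}{q_jq_{j+1}S_j}\;q_{j+1}v_j .
\]
From \eqref{Sbound}, \eqref{qbound} and \eqref{gain} it follows that
\[
\mu^{k-n}\|y_n\|_t\le C+C\sum_{j=k}^{n-1}(j-k+2)^{4\ell}\lambda^{j-k}Y_j .
\]
The right-hand side increases with $n$, and $Y_k\le\mu^p$. Hence, after $C$ is
enlarged, the same bound holds for $Y_n$. The discrete Gronwall inequality
gives
\[
Y_n\le C\prod_{i=0}^\infty\big(1+C(i+2)^{4\ell}\lambda^i\big)<\infty .
\]
Since $\|y_n\|_r\le\|y_n\|_t$, the lemma is proved.
\end{proof}

The constant in Lemma \ref{growth} depends on $p$, but the exponent does not.
This is the source of the absolute bound in the next theorem.

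\begin{thm}\label{absolute}
For every $s>1$ we have $\gamma(s)\le2+\log s$. Consequently, if $\{P_n\}$ is
any sequence of polynomials that satisfies the recurrence \eqref{rec}, then
\begin{equation}\label{Pbound}
\limsup_{n\to\infty}\|P_n\|_s^{1/n}\le e^2s .
\end{equation}
\end{thm}

\begin{proof}
Let $1<s<r$. We first prove that
\begin{equation}\label{mono}
\gamma(s)\le\gamma(r).
\end{equation}
Take $\mu>e^{\gamma(r)}$ and $s_1\in(1,s)$. Formula \eqref{span}, applied to
$\{Q_n\}$, gives
\[
\frac{q_nS_n}{S_k}=\sum_{i=0}^pq_{k-i}\,\frac{S_{k-i}}{S_k}\,y_n^{(i)},\qquad
n\ge k\ge n_1 .
\]
The $y_n^{(i)}$ are polynomials, so the estimate of Lemma \ref{growth} holds
for them throughout $\overline D_r$. Together with Theorem \ref{ratios}, this
yields $|q_nS_n/S_k|\le C\mu^{n-k}$ for $s_1\le|z|\le s$. For each $n$ there is
a $t\in[s_1,s]$ such that $|q_n|\ge c$ on $\Gamma_t$, with $c>0$ independent of
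$n$. By \eqref{max},
\[
\|S_n/S_k\|_s\le(s/t)^{n-k}\|S_n/S_k\|_t\le C(\mu s/s_1)^{n-k}.
\]
Letting $\mu$ tend to $e^{\gamma(r)}$ and $s_1$ to $s$, we obtain \eqref{mono}.

Next, the function $H=\log|S_{k+N}/(z^NS_k)|$ is harmonic in $|z|>1$, infinity
included, and $H(\infty)=0$. Let $V$ be its maximum on $\Gamma_s$. Harnack's
inequality for $V-H$ in $|z|>s$ gives $V-H\ge V(r-s)/(r+s)$ on $\Gamma_r$; that
is, $H\le2sV/(r+s)$ there. Take the supremum over $k$, divide by $N$, and let
$N$ tend to infinity. We get
\[
\gamma(r)-\log r\le\frac{2s}{r+s}\,\big(\gamma(s)-\log s\big).
\]
Combining this with \eqref{mono} and using that $\gamma(s)$ is finite,
\[
\gamma(s)-\log s\le\frac{r+s}{r-s}\,\log\frac rs .
\]
The right-hand side tends to $2$ as $r$ decreases to $s$. This proves the first
assertion. The second follows from Lemma \ref{growth} and \eqref{span} with
$k=n_1$.
\end{proof}

\section{Simultaneous approximation}\label{simultaneous}

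We return to a system $\mathbf f$ and a diagonal sequence $\{\mathbf m_n\}$ of
width $p$ whose indices are normal for $n\ge n_0$.

\begin{lem}\label{basic}
The denominators $Q_n$ satisfy a recurrence \eqref{rec}, and for each $k$ the
numerators $P_{n,k}$ satisfy the same one. Every zero of $Q_n$ is a pole of at
least one $R_{n,k}$.
\end{lem}

\begin{proof}
Let $n\ge n_0+p$. Choose $a_{n,0},\dots,a_{n,p}$ so that
\[
\widehat Q=zQ_n-Q_{n+1}-\sum_{j=0}^pa_{n,j}Q_{n-j}
\]
has degree less than $n-p$. Let $\widehat P_k$ be the same combination of the
numerators. Since $m_{n,k}\ge m_{n-p,k}+1$, we have
$\widehat Qf_k-\widehat P_k=O(z^{-m_{n-p,k}-1})$ for every $k$. The index
$\mathbf m_{n-p}$ is normal, so $\widehat Q\equiv0$. Then
$\widehat P_k=O(z^{-1})$, and $\widehat P_k\equiv0$ too.

If $Q_n$ and all the $P_{n,k}$ vanished at a point $\xi$, division by $z-\xi$
would give a solution of a.1) and a.2) of degree $n-1$. This is excluded by
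normality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{ratios}, a) implies b).

Assume b), and let $M$ be a bound for the $|a_{n,j}|$. Choose
$r_0\ge1+(p+1)M$ so large that
$0<|Q_{n_0}(z)|\le|Q_{n_0+1}(z)|\le\dots\le|Q_{n_0+p}(z)|$ for $|z|\ge r_0$. By
induction on $n$, \eqref{rec} gives
\[
|Q_{n+1}(z)|\ge\big(|z|-(p+1)M\big)|Q_n(z)|\ge|Q_n(z)|,\qquad |z|\ge r_0,\quad
n\ge n_0+p .
\]
So a) holds.

If c) holds, then for large $n$ the $R_{n,k}$ have no poles in a fixed
neighborhood of infinity, and a) follows from Lemma \ref{basic}.

It remains to prove the last statement of the theorem, which contains the
implication from a) to c). Replacing $z$ by $Rz$ and increasing $n_0$, we may
suppose that $R=1$ and that the hypothesis holds for all $n\ge n_0$. With the
next subsection in mind, we derive the main estimate for any factorization
\eqref{factor} in which the zeros of $S_n$ lie in $\overline D_1$.

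Fix $k$ and consider
\[
F_n=q_{n+1}Q_n\,(R_{n+1,k}-R_{n,k})
=q_nP_{n+1,k}\,S_n/S_{n+1}-q_{n+1}P_{n,k},
\]
which is holomorphic in $1<|z|<\infty$. By Lemma \ref{basic} and Theorems
\ref{ratios} and \ref{absolute},
\[
\limsup_{n\to\infty}\|F_n\|_s^{1/n}\le e^2s,\qquad s>1 .
\]
Condition a.2) gives $R_{n+1,k}-R_{n,k}=O(z^{-n-m_{n,k}-1})$, and Definition
\ref{defdiag} gives $m_{n,k}+1\ge n/p$. Hence $F_n=O(z^{\ell-n/p})$. Let $r>s$.
We apply \eqref{max} to $F_n$, use that $|S_n|\ge(r-1)^{n-\ell}$ on $\Gamma_r$,
and let $s$ tend to $1$. Since $F_n/S_n=q_nq_{n+1}(R_{n+1,k}-R_{n,k})$, the
result is
\begin{equation}\label{diff}
\limsup_{n\to\infty}\big\|q_nq_{n+1}(R_{n+1,k}-R_{n,k})\big\|_r^{1/n}\le
\frac{e^2}{r-1}\,r^{-1/p}=\theta(r),\qquad r>1 .
\end{equation}

Now take $\ell=0$. The function $\theta$ is continuous and decreasing, and
$\theta(\kappa)=\kappa^{-1/p}<1$. Let $r_*\in(1,\kappa)$ satisfy
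$\theta(r_*)<1$. By \eqref{diff} and the maximum principle, $R_{n,k}$ converges
uniformly on $|z|\ge r_*$ to a function which is holomorphic in $|z|>r_*$ and
at infinity. By a.2), each coefficient of the expansion of $R_{n,k}$ equals
that of $f_k$ when $n$ is large. So the limit has the expansion
\eqref{system}, and this series converges for $|z|>r_*$. Summing the
differences from $n$ onward and using \eqref{diff}, we obtain \eqref{rate}.
\hfill$\Box$

\subsection{Meromorphic continuation}

A point is called a pole of $\mathbf f$ of order $\tau$ if $\tau\ge1$ is the
largest of the orders of the poles that $f_1,\dots,f_d$ have there. In the next
result the region of continuation does not depend on the number or the size of
the exceptional zeros.

\begin{thm}\label{mero}
Suppose that the equivalent conditions of Theorem \ref{main} hold. Let $R>0$,
and assume that for all large $n$ at most $\ell$ zeros of $Q_n$ lie outside
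$\overline D_R$. Let $q_n$ be the monic polynomial formed with $\ell$ zeros of
$Q_n$ of largest modulus. Then $\mathbf f$ has a meromorphic continuation to
$|z|>\kappa R$ with at most $\ell$ poles, counted with their orders. If $\xi$
is one of them and has order $\tau$, then at least $\tau$ zeros of $Q_n$ tend
to $\xi$, and
\begin{equation}\label{attract}
\limsup_{n\to\infty}|q_n^{(j)}(\xi)|^{1/n}\le\theta(|\xi|)<1,\qquad
j=0,\dots,\tau-1 .
\end{equation}
\end{thm}

\begin{proof}
We may take $R=1$. After $n_0$ is increased, $S_n=Q_n/q_n$ has its zeros in
$\overline D_1$ for all $n\ge n_0$, and \eqref{diff} is valid. Call $r>\kappa$
admissible if $|q_n|\ge n^{-2\ell}$ on $\Gamma_r$ for all large $n$. By the
Borel-Cantelli lemma, almost every $r>\kappa$ is admissible. For such $r$,
\eqref{diff} shows that $R_{n,k}$ converges uniformly on $\Gamma_r$, and that
the upper limit of the $n$-th root of the error is at most $\theta(r)$.

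Let $q$ be the limit of any convergent subsequence of $\{q_n\}$. The functions
$z^{-\ell}q_nR_{n,k}=z^{-\ell}P_{n,k}/S_n$ are holomorphic in $|z|>1$ and at
infinity. Along the subsequence they converge uniformly on every admissible
circle, and therefore outside it. Near infinity the limit is $z^{-\ell}qf_k$,
by Theorem \ref{main}. Thus $qf_k$ extends holomorphically to
$\kappa<|z|<\infty$ for every $k$. It follows that $\mathbf f$ is meromorphic
there, and that the monic polynomial $\mathcal Q$ formed with its poles divides
$q$. So $\deg\mathcal Q\le\ell$. As this holds for every limit $q$, each pole
attracts at least as many zeros of $q_n$ as its order.

The same argument shows that the limit of $R_{n,k}$ on an admissible circle
free of poles of $\mathbf f$ is $f_k$. Take such a circle with $r<|\xi|$, and
choose $k$ so that $f_k$ has a pole of order $\tau$ at $\xi$. The function
$z^{-2\ell}\mathcal Qq_n(f_k-R_{n,k})$ is holomorphic in $|z|>\kappa$ and at
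infinity. By the maximum principle and Cauchy's estimates,
\[
\limsup_{n\to\infty}\big|(q_n\mathcal Qf_k-\mathcal Qq_nR_{n,k})^{(j)}(\xi)
\big|^{1/n}\le\theta(r),\qquad j\ge0 .
\]
Now $\mathcal Qq_nR_{n,k}$ has a zero of order at least $\tau$ at $\xi$, while
$(\mathcal Qf_k)(\xi)\ne0$. The Leibniz rule and induction on $j$ give
\eqref{attract} with $\theta(r)$ in place of $\theta(|\xi|)$. Finally, let $r$
tend to $|\xi|$.
\end{proof}

\subsection{On the constant}\label{constant}

Our lower bounds come from the repulsion between the zeros in Angelesco
systems, discovered in \cite{GR}. The example can be checked directly.

\begin{prop}\label{example}
For every $d\ge2$ there exists $\xi>1$, and for every $\xi\in(1,3)$ there
exists $d$, with the following property. There is a system
$\mathbf f=(f_1,\dots,f_d)$ for which the step-line is normal, the zeros of
$Q_n$ lie in $[-1,1]$ for all large $n$, and $f_1$ has a pole at $\xi$.
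\end{prop}

\begin{proof}
Let $1<\xi<3$, and let $\alpha,\eta>0$ satisfy $\alpha+\eta<2$. Put
$I_1=[-1,-1+\alpha]$, and take disjoint intervals $I_2,\dots,I_d$ in
$[1-\eta,1]$. Define
\[
f_1(z)=\int_{I_1}\frac{dx}{z-x}+\frac1{z-\xi},\qquad
f_k(z)=\int_{I_k}\frac{dx}{z-x},\quad k=2,\dots,d .
\]
There is a constant $K>1$, which depends only on $\alpha$, such that every
polynomial $G\not\equiv0$ satisfies
\begin{equation}\label{BW}
|G(\xi)|\le K^{\deg G+1}\int_{I_1}|G|\,dx .
\end{equation}
Indeed, the primitive of $G$ that vanishes at $-1$ is bounded on $I_1$ by the
integral. Estimate it on $\overline D_4$ by the Bernstein-Walsh inequality, and
then apply Cauchy's estimate at $\xi$.

Let $Q$ solve a.1) and a.2) for $\mathbf m_n=(m_1,\dots,m_d)$. The equations
have real coefficients, so it suffices to consider real $Q$. For $k\ge2$, $Q$
is orthogonal on $I_k$ to the polynomials of degree less than $m_k$, and so it
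changes sign there at least $m_k$ times. Write $Q=qS$, where $S$ is monic of
degree $n-m_1$ with zeros in $[1-\eta,1]$, and $\deg q\le m_1$.

Suppose that $q$ has fewer than $m_1$ sign changes in $I_1$. Then there is a
polynomial $g\not\equiv0$, $\deg g<m_1$, such that $gq$ has constant sign on
$I_1$. Condition a.2) for $f_1$ gives $\int_{I_1}gQ\,dx=-g(\xi)Q(\xi)$. By
\eqref{BW},
\begin{align*}
(2-\alpha-\eta)^{n-m_1}\int_{I_1}|gq|\,dx&\le\int_{I_1}|gQ|\,dx=|g(\xi)Q(\xi)|\\
&\le(\xi-1+\eta)^{n-m_1}K^{2m_1}\int_{I_1}|gq|\,dx .
\end{align*}
Since $m_1/n\to1/d$, this is impossible for large $n$ provided that
\begin{equation}\label{cond}
K^2\beta^{d-1}<1,\qquad\beta=\frac{\xi-1+\eta}{2-\alpha-\eta}.
\end{equation}
So, under \eqref{cond} and for large $n$, $Q$ has $n$ zeros in $[-1,1]$. In
particular, the index is normal.

If $d\ge2$ is given, \eqref{cond} holds with $\alpha=1$ and $\eta=\xi-1$ small
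enough. If $\xi<3$ is given, take $\alpha=\eta<(3-\xi)/3$. Then $\beta<1$, and
\eqref{cond} holds for large $d$.
\end{proof}

For rows no factor independent of $d$ exists. In the setting of \cite{CCL2},
with expansions at the origin and $\mathbf m=(1,\dots,1)$, the $n$-th
denominator $Q$ is defined by the vanishing of the $n$-th Taylor coefficient of
each $Qf_k$. Consider the recurrence
\[
\phi_n=-\sum_{j=1}^d\binom dj(-\xi_n)^j\phi_{n-j},\qquad
\phi_0=\dots=\phi_{d-2}=0,\quad\phi_{d-1}=1 .
\]
By Cauchy's estimate for the linear term in $\xi_n$, we can choose successively
$\xi_n\in\Gamma_1$ so that $|\phi_n|\ge d\,|\phi_{n-1}|$. Let $f_1,\dots,f_d$
be the generating functions of a basis of solutions, the first of which is
$\{\phi_n\}$. The denominators are then $(1-\xi_nz)^d$, with all their zeros on
$\Gamma_1$. Nevertheless, the radius of convergence of $f_1$ is at most $1/d$.

Two questions remain. By Theorem \ref{main} and Proposition \ref{example}, the
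best constant valid for all $d$ lies between $3$ and $1+e^2$, and we do not
know its value. We also do not know whether Theorem \ref{main} has an analogue
for increasing sequences of indices of unbounded width, whose denominators need
not satisfy a recurrence of fixed order.

\end{document}
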